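\documentclass[a4paper, english, 12pt, twoside]{article}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\proof}{\noindent {\it Proof:}\ }

\begin{document}
\title{{\bf A direct proof that a Hopf algebra with a separable Galois
extension is finite dimensional}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuadra proved that if an $H$-Galois extension is separable, then the
Hopf algebra $H$ has finite dimension. We derive this theorem from a
one-line identity, obtained by applying a truncation of the coaction to
the separability idempotent. The proof uses no result of Hopf algebra
theory, and not even the antipode, the comultiplication or the counit.
\end{abstract}

\section*{Introduction}

Hopf-Galois extensions, introduced by Chase and Sweedler \cite{CS} and
in their present form by Kreimer and Takeuchi \cite{KT}, include both
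the finite Galois extensions of fields and the strongly graded algebras.
The latter are the Galois extensions for group algebras
\cite[Theorem 8.1.7]{Mo}, and the grading group may well be infinite.
However, N\u{a}st\u{a}sescu, Van den Bergh and Van Oystaeyen showed that
it must be finite when the algebra is separable over its identity
component \cite[Proposition 2.1]{NVV}. Beattie, D\u{a}sc\u{a}lescu and
Raianu \cite{BDR} extended this to co-Frobenius Hopf algebras and asked
whether every Hopf algebra $H$ with a separable Galois extension has
finite dimension. Cuadra \cite{Cu} proved that it does.
\par \smallskip

Cuadra's argument has two steps. First, a computation with the two
Galois maps and the separability idempotent produces a non-zero finite
dimensional left ideal of $H$. Then a theorem of Sweedler
\cite[Corollary 2.7]{Sw} is invoked, according to which only finite
dimensional Hopf algebras have such ideals. This second step is where the
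Hopf structure is needed. It fails for bialgebras, as the algebra of an
infinite monoid with a zero element shows.
\par \smallskip

In this note both steps are replaced by the single identity (\ref{key})
below, which exhibits a finite spanning set of $H$. As in \cite{Cu}, we
start from the separability idempotent and need only the surjectivity of
the Galois map. The idea of truncating is borrowed from the classical
proof of the theorem of Villamayor and Zelinsky that a separable algebra
which is projective over its commutative base ring is a finitely
generated module \cite[Proposition 1.1]{VZ}; see \cite{To} for an
analogue for Hirata separable extensions. There one discards all but
finitely many members of a dual basis. Here we discard all but finitely
many coefficients of the coaction, so no projectivity over the
coinvariants is required.
\par \bigskip

Let us set up the notation. We work over a field $k$, and $\otimes$
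means $\otimes_k$. Algebras are associative with $1 \neq 0$. For a
subspace $V$ of an algebra, $V^2$ is the span of the products $vw$ with
$v,w \in V$. Let $H$ be a Hopf algebra and $A$ a right $H$-comodule
algebra. Its coaction $\rho:A \rightarrow A \otimes H$ is an algebra
map, and $B=\{b \in A: \rho(b)=b \otimes 1\}$ is the subalgebra of
coinvariants. The extension $B \subset A$ is {\it $H$-Galois} if
$$can:A \otimes_B A \rightarrow A \otimes H, \qquad
x \otimes_B y \mapsto (x \otimes 1)\rho(y),$$
is bijective. It is {\it separable} if it has a separability idempotent,
that is, an element $e=\sum_{i=1}^n e_i \otimes_B e'_i$ of
$A \otimes_B A$ such that
$$\sum_{i=1}^n e_ie'_i=1 \qquad \mbox{and} \qquad
\sum_{i=1}^n ae_i \otimes_B e'_i=\sum_{i=1}^n e_i \otimes_B e'_ia
\quad \mbox{for all } a \in A.$$

\section{The main theorem}

\noindent {\bf Theorem} (Cuadra){\bf .} {\it If a Hopf algebra $H$
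admits a separable right $H$-Galois extension $B \subset A$, then
$\dim_k H<\infty$.} \par \medskip

\proof Let $e=\sum_{i=1}^n e_i \otimes_B e'_i$ be a separability
idempotent. Choose a finite dimensional subspace $V$ of $H$ such that
$A \otimes V$ contains the $2n$ elements $\rho(e_i), \rho(e'_i)$. Take a
linear projection $p$ of $H$ onto $V$ and put
$$\rho_V=(id_A \otimes p)\rho:A \rightarrow A \otimes V,$$
so that $\rho_V(e'_i)=\rho(e'_i)$. For $b \in B$ and $x,y \in A$ we have
$\rho(xb)=\rho(x)(b \otimes 1)$ and $\rho_V(by)=(b \otimes 1)\rho_V(y)$.
Hence $x \otimes_B y \mapsto \rho(x)\rho_V(y)$ is a well-defined map
$A \otimes_B A \rightarrow A \otimes H$. For any $a \in A$, its values
at $ae=ea$ give the last equality in
\begin{equation}\label{key}
\rho(a)=\sum_{i=1}^n \rho(ae_i)\rho(e'_i)
=\sum_{i=1}^n \rho(ae_i)\rho_V(e'_i)
=\sum_{i=1}^n \rho(e_i)\rho_V(e'_ia).
\end{equation}
In the last sum both factors lie in $A \otimes V$. Thus
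$A \otimes V^2$ contains $\rho(A)$, and with it the image of $can$,
which is $A \otimes H$. Since $A \neq 0$, it follows that $H=V^2$, and
so $\dim_k H \leq (\dim_k V)^2$. {\it q.e.d.}
\par \bigskip

The Galois hypothesis was used only after the inclusion
$\rho(A) \subset A \otimes V^2$ had been established, and the coalgebra
structure of $H$ was not used at all. The same lines therefore prove the
following statement. \par \bigskip

\noindent {\bf Corollary} (of the proof){\bf .} {\it Let $B \subset A$
be a separable extension of algebras, $H$ any algebra, and
$\rho:A \rightarrow A \otimes H$ an algebra map with
$\rho(b)=b \otimes 1$ for all $b \in B$. Then
$\rho(A) \subset A \otimes U$ for some finite dimensional subspace $U$
of $H$.} \par \bigskip

For instance, let $A=\oplus_{\sigma \in G} A_{\sigma}$ be graded by a
group $G$, and take $H=k[G]$ and $\rho(a)=a \otimes \sigma$ for
$a \in A_{\sigma}$. If $A$ is separable over its identity component,
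then only finitely many $A_{\sigma}$ are non-zero. In a strongly graded
algebra no component vanishes, and one recovers the finiteness of $G$
proved in \cite[Proposition 2.1]{NVV}.

\end{document}
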